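# The exact threshold in the higher-order Manickam–Miklós–Singhi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the $t$-subsets of an $n$-set real weights with nonnegative total, and let the weight of a $k$-set be the sum of the weights of its $t$-subsets. Must at least $\binom{n-t}{k-t}$ of the $k$-sets be nonnegative? For $t=1$ and $n\ge 4k$ this is the recently proved Manickam–Miklós–Singhi Conjecture. For larger $t$, Huang and Sudakov gave a positive answer when $n\ge k^{O(t)}$. We show that there is an absolute constant $C$ such that, for all $2\le t<k$ and $n\ge Ck$, the answer is positive if and only if $n\ge k+(k-t+1)^2$. This condition is Fisher's inequality for Steiner systems. The threshold is thereby determined exactly for $2\le t\le k-\sqrt{Ck}$, and up to an absolute constant factor for all $2\le t<k$.

## 1 Introduction

Let $t<k<n$, and let $w$ be a real function on the $t$-subsets of $[n]$ with $\sum_T w(T)\ge 0$. Call a $k$-set $S$ *nonnegative* if $\sum_{T\subseteq S}w(T)\ge 0$. How few nonnegative $k$-sets can there be?

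Give one $t$-set $T$ the weight $\binom nt-1$, and give all the others the weight $-1$. The nonnegative $k$-sets are then the $\binom{n-t}{k-t}$ sets which contain $T$. We call this family the *star* of $T$. The question is to decide when a star is the smallest possibility.

Manickam, Miklós and Singhi [13, 14] conjectured that for $t=1$ this is so whenever $n\ge 4k$. Quadratic bounds on $n$ were found by Alon, Huang and Sudakov [1] and by Chowdhury, Sarkis and Shahriari [4]. Pokrovskiy [15] obtained the first linear bound, $n\ge 10^{46}k$. Proofs of the full conjecture have now been given by Fan and Chen [5], by Iarovikova, Kupavskii and Tian [10], and by Wen and Lv [16].

The case $t=1$ is an analogue of the Erdős–Ko–Rado Theorem, and the general case corresponds in the same way to $t$-intersecting families. For these, Wilson [17] proved that stars are extremal in the best possible range $n\ge(t+1)(k-t+1)$. Much less was known for nonnegative sums. Huang and Sudakov [9] showed that stars are extremal when $n\ge k^{O(t)}$, and we know of no better bound for $t\ge2$.

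We prove the counterpart of Wilson's theorem. It turns out that a linear bound on $n$ does not suffice once $t\geq 2$, but that there is only one further obstruction.

**Theorem 1.1.** *There is an absolute constant $C$ such that the following are equivalent for all $2\le t<k$ and $n\ge Ck$.*

(i) *Every weighting of the $t$-subsets of $[n]$ with nonnegative total has at least $\binom{n-t}{k-t}$ nonnegative $k$-sets.*

(ii) *We have*
$$n\ge k+(k-t+1)^2.\tag{1}$$

For example, let $k$ be large and weight the edges of $K_n$ with nonnegative total. Then $\binom{n-2}{k-2}$ nonnegative $k$-cliques are guaranteed exactly when $n\ge k^2-k+1$.

The theorem has an equivalent form in terms of designs. A *fractional Steiner system* in a family $\mathcal H$ of $k$-sets is a nonnegative weighting of $\mathcal H$ under which every star has weight $1$. By Farkas' Lemma, $\mathcal H$ has no such weighting if and only if some $w$ with nonnegative total makes every member of $\mathcal H$ negative. This gives the following.

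**Corollary 1.2.** *Let $2\le t<k$ and $n\ge Ck$. The largest family of $k$-subsets of $[n]$ containing no fractional Steiner system has $\binom nk-\binom{n-t}{k-t}$ members if and only if (1) holds.*

Pokrovskiy [15] says that a hypergraph has the *MMS-property* if, under each vertex weighting with nonnegative total, the number of nonnegative edges is at least the minimum degree. He asked which hypergraphs have this property. For $n\ge Ck$, Theorem 1.1 answers the question for the hypergraphs whose vertices are the $t$-sets and whose edges are the $k$-cliques. The perfect matchings of these hypergraphs are the Steiner systems $S(t,k,n)$.

If a Steiner system exists, then (i) follows by Katona's averaging method [11], since each permuted copy of the system contains a nonnegative block. Bounds of this kind go back to Bier and Delsarte [3]. Inequality (1) is Fisher's inequality for the derived $2$-design, so it is necessary for a Steiner system to exist. It is far from sufficient, and our proof uses no existence result for designs.

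The two directions of Theorem 1.1 are proved separately. The first needs no lower bound on $n/k$.

**Lemma 1.3.** *Let $2\le t<k$ and $k<n<k+(k-t+1)^2$. Then some weighting with nonnegative total has fewer than $\binom{n-t}{k-t}$ nonnegative $k$-sets.*

The second is the main result, and it also identifies the extremal families.

**Theorem 1.4.** *There is an absolute constant $C$ with the following property. Let $2\le t<k$ and $n\ge Ck$, and suppose that (1) holds. If a weighting with nonnegative total has at most $\binom{n-t}{k-t}$ nonnegative $k$-sets, then these sets form a star.*

Throughout, we write
$$d=k-t,\qquad m=n-t,\qquad N=\binom md,\qquad \Lambda_v=\prod_{j=1}^v\frac{m+j}{d+j}.$$
Thus a star has $N$ members, and a $(t-v)$-set lies in $\Lambda_vN$ sets of size $k$. The letters $S$, $B$ and $Y$ always denote $k$-sets.

Let $\chi_U(S)$ be $1$ if $U\subseteq S$ and $0$ otherwise, and let $V_t$ be the span of the functions $\chi_T$ with $|T|=t$. This space contains $\chi_U$ whenever $|U|\le t$. A weighting $w$ corresponds to $f=\sum_T w(T)\chi_T\in V_t$, and $\sum_Sf(S)=N\sum_Tw(T)$. We put $\langle g,f\rangle=\sum_Sg(S)f(S)$ and $\|f\|_{\mathcal G}=\sum_{S\in\mathcal G}|f(S)|$.

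Lemma 1.3 is proved in Section 2. In Section 3 we construct kernels which express one value of a function in $V_t$ through its other values. In Section 4 we estimate averages of these kernels. Theorem 1.4 is proved in Section 5, and Section 6 discusses what remains open.

## 2 Proof of Lemma 1.3

A direct calculation gives
$$(\Lambda_2-1)-(d+2)(\Lambda_1-1)=\frac{(n-k)\big(n-k-(d+1)^2\big)}{(d+1)(d+2)}.\tag{2}$$
The following construction is the classical variance proof of Fisher's inequality, read as a weighting.

*Proof.* Fix sets $J\subset T\subset Y$ of sizes $t-2$, $t$ and $k$. Put $i(S)=|S\cap(Y\setminus J)|$, and let
$$g(S)=(d+1)^2\chi_T(S)-\chi_J(S)\,(i(S)-1)^2 .$$
Then $g\in V_t$. Since $(i-1)^2=2\binom i2-i+1$ and $|Y\setminus J|=d+2$, we have
$$\frac1N\sum_Sg(S)=(d+1)^2-(d+2)(d+1)+(d+2)\Lambda_1-\Lambda_2 .$$
This is the negative of (2), so it is positive. Also $g(Y)=0$, and $g\le0$ outside the star of $T$. For small $\eta>0$, the function $g-\eta$ therefore has positive total and is nonnegative on at most $N-1$ sets. ∎

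## 3 Construction of the kernels

In Sections 3–5 we assume that $t\geq 2$, that (1) holds, and that $n/k$ is sufficiently large. The notation $o(\cdot)$ refers to $n/k\to\infty$. It is uniform in $t$, $k$ and all sets and distributions involved. Put $\lambda=d^2/n$. By (1) we have $d^2\le m$ and $\lambda\le1$. For $j\ge0$, the number of $k$-sets containing a given $(t+j)$-set is at most
$$(d/m)^jN\le(2/\sqrt n)^jN.\tag{3}$$

All our kernels come from the following averaging lemma.

**Lemma 3.1.** *Let $B$ be a $k$-set, let $Z\subseteq[n]\setminus B$ satisfy $|Z|\le20\sqrt n$, and put $n'=n-k-|Z|$. Let $\varphi$ be a real function on the subsets of $B$ with $\varphi(U)=1$ whenever $|U|\le t$. Define*
$$\mu(A)=\sum_{A\subseteq U\subseteq B}(-1)^{|U\setminus A|}\varphi(U),\qquad
h(S)=\begin{cases}N\mu(S\cap B)\big/\binom{n'}{k-|S\cap B|}&\text{if }S\cap Z=\emptyset,\\0&\text{otherwise.}\end{cases}$$
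*Then $\langle h,f\rangle=Nf(B)$ for every $f\in V_t$.*

*Proof.* It suffices to take $f=\chi_T$ with $|T|=t$. Both sides vanish if $T$ meets $Z$, so suppose that it does not, and let $j=|T\setminus B|$. Among the $k$-sets $S$ which avoid $Z$ and satisfy $S\cap B=A$, the proportion containing $T$ is
$$P(A)=\mathbf 1[T\cap B\subseteq A]\binom{k-|A|}{j}\Big/\binom{n'}j .$$
This is a polynomial of degree at most $t$ in the indicator vector of $A$. Hence it is a linear combination of the functions $\mathbf 1[U\subseteq A]$ with $U\subseteq B$ and $|U|\le t$. For each such $U$, Möbius inversion gives $\sum_{A\supseteq U}\mu(A)=\varphi(U)=1$. Therefore
$$\langle h,\chi_T\rangle=N\sum_A\mu(A)P(A)=NP(B)=N\chi_T(B).\qquad∎$$

Let $h_{B,Z}$ be the function obtained from
$$\varphi(U)=\min\left\{1,\ \frac1N\binom{n-|U|}{k-|U|}\right\},$$
and write $h_B=h_{B,\emptyset}$. The functions $h_B$ are essentially the rows of the matrix used by Wilson [17]. Related identities were applied to the case $t=1$ in [4].

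We need two kinds of information about these kernels. The first is that they are bounded and decay away from $B$, uniformly in $t$.

**Lemma 3.2.** *There is an absolute constant $K\in\mathbb N$ such that*
$$|h_{B,Z}(S)|\le K\min\{1,2^{|S\cap B|-t}\}$$
*for all $B$ and $Z$ as in Lemma 3.1 and all $S$.*

*Proof.* For $0\le v\le t$ put $\gamma_v=N\binom{d+v}v\big/\binom{n'}{d+v}$. Since $n'-k\ge n/2$, we have
$$\gamma_0=\prod_{i<d}\Big(1+\frac{d+|Z|}{n'-i}\Big)\le e^{42},\qquad
\frac{\gamma_v}{\gamma_{v-1}}=\frac{(d+v)^2}{v(n'-d-v+1)}\le\frac4v+\frac{4k}n .$$
We may therefore choose an absolute constant $K$ such that
$$e\gamma_v\le K2^{-v}\qquad(0\le v\le t).\tag{4}$$

If $|A|\ge t$, then inclusion–exclusion gives $N\mu(A)=\binom{n-k}{k-|A|}$. The corresponding value of $h_{B,Z}$ lies between $0$ and $\gamma_0$.

If $|A|=t-v$, then the sets $U$ of size at most $t$ contribute
$$\sum_{i=0}^v(-1)^i\binom{d+v}i=(-1)^v\binom{d+v-1}v\tag{5}$$
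to $\mu(A)$. Using (3) for the larger sets, we obtain
$$|\mu(A)|\le\sum_{j\ge0}\binom{d+v}{v+j}\Big(\frac dm\Big)^j\le\binom{d+v}v\sum_{j\ge0}\frac{(d^2/m)^j}{j!}\le e\binom{d+v}v .$$
The lemma now follows from (4). ∎

We fix this $K$ for the rest of the paper. The second piece of information is that $1-h_B$ is nonnegative. This is where the exact form of (1) is used.

**Lemma 3.3.** *We have $h_B(S)=1$ when $|S\cap B|\ge t$. For $1\le v\le t$, let $W_v$ be the value of $1-h_B(S)$ when $|S\cap B|=t-v$. The following hold.*

(i) *For fixed $v$, we have $W_v=e^\lambda\sum_{i<v}(-\lambda)^i/i!+o(1)$.*

(ii) *$W_v\ge1/4$ for all $v\ne2$.*

(iii) *Either $W_2=0$ or $W_2\ge1/n$.*

*Proof.* If $\varphi(U)$ is replaced by $\binom{n-|U|}{k-|U|}/N$, then the formula defining $h_B$ gives the constant function $1$. Subtracting the two formulas proves the first assertion and shows that
$$W_v=\frac{N}{\binom{n-k}{d+v}}\sum_{i=0}^{v-1}(-1)^i\binom{d+v}i(\Lambda_{v-i}-1).\tag{6}$$

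(i) For fixed $i<v$ we have $\Lambda_{v-i}\to\infty$ and
$$\binom{d+v}i\frac{\Lambda_{v-i}}{\Lambda_v}=\frac1{i!}\prod_{j=v-i+1}^v\frac{(d+j)^2}{m+j}=\frac{\lambda^i}{i!}+o(1).$$
Also $N\Lambda_v/\binom{n-k}{d+v}=\binom{m+v}{d+v}\big/\binom{m-d}{d+v}=e^\lambda+o(1)$. Substituting into (6) gives (i).

(ii) If $K2^{-v}\le1/2$, this follows from Lemma 3.2. For the boundedly many other values of $v$ we use (i). Since $0\le\lambda\le1$, the sum there is at least $1/3$ unless $v=2$.

(iii) When $v=2$, the sum in (6) is the expression (2). It vanishes if equality holds in (1). Otherwise it is at least $\frac{n-k}{(d+1)(d+2)}$, while $\binom{n-k}{d+2}\le\frac{Nn(n-k)}{(d+1)(d+2)}$. ∎

By choosing $Z$ suitably, we can bound a value of $f$ using only sets from a prescribed family.

**Lemma 3.4.** *Let $f\in V_t$.*

(i) *Let $t\le|U|\le k$ and $\mathcal G=\{S:|S\cap U|<t\}$. Then $N|f(B)|\le K\|f\|_{\mathcal G}$ for every $B\in\mathcal G$.*

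(ii) *Let $Y$ be a $k$-set and $\mathcal G=\{S:|S\cap Y|<t,\ |S\cap Y|\ne t-2\}$. Then $N|f(B)|\le Kn\|f\|_{\mathcal G}$ for every $B\in\mathcal G$.*

*Proof.* (i) Choose $Z\subseteq U\setminus B$ of size $|U|-t+1$. Then $h_{B,Z}$ is supported on $\mathcal G$, and Lemmas 3.1 and 3.2 give the bound.

(ii) If $|B\cap Y|\le t-3$, we argue in the same way with a set $Z\subseteq Y\setminus B$ of size $d+3$. Otherwise $J=B\cap Y$ has size $t-1$. Apply Lemma 3.1 with $Z=Y\setminus B$, taking $\varphi(U)=1$ if $|U|\le t$ or $|U\setminus J|\le2$, and $\varphi(U)=0$ otherwise.

Suppose that $A\subseteq B$ misses exactly one element $x$ of $J$. For $U\supseteq A$ we have $\varphi(U)=\mathbf 1[|U\setminus J|\le2]$, whether or not $x\in U$. Hence $\mu(A)=0$. Since $S\cap Y=S\cap J$ for every $S$ avoiding $Z$, the resulting kernel $h$ is supported on $\mathcal G$.

It remains to check that $|h|\le Kn$. Beyond the sets of size at most $t$, the support of $\varphi$ consists of $\binom{d+1}2$ sets of size $t+1$. If $|A|=t-v$ with $v\ge0$, then (5) gives
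$$|\mu(A)|\le\binom{d+v}v+\binom{d+1}2\le n\binom{d+v}v,$$
so the corresponding value of $|h|$ is at most $n\gamma_v$. If $|A|=t+1$, that value is at most $N/\binom{n'}{d-1}\le n\gamma_0$. For larger $A$ it is zero. Now apply (4). ∎

## 4 Averages of the kernels

Put $\delta=(\log n)^{-2}$. A random $k$-set $B$ is *$\eta$-spread over $U$* if $U\subseteq B$ always holds and $\mathbb P(x\in B)\le\eta$ for every $x\notin U$. In this section we show that the averaged kernel of a $\delta$-spread set is governed by $U$ alone, apart from $o(N)$ exceptional values.

We use two standard inequalities. Hoeffding [8] showed that the expectation of a continuous convex function of a sample sum is no larger for sampling without replacement than for sampling with replacement. Freedman's inequality [6] applies to a martingale whose increments have absolute value at most $c$ and whose conditional variances always sum to at most $V$. It bounds the probability of a deviation of at least $x$ by $2\exp(-x^2/(2V+2cx))$.

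**Lemma 4.1.** *For every fixed $\epsilon\in(0,1)$ there is an integer $u=u(\epsilon)\ge1$ with the following property. Let $B$ be $\delta$-spread over $U$, and put $a=\max\{|U|-t,0\}$.*

(i) *All but $o(N)$ of the sets $S$ with $|S\cap U|\le t-a-u$ satisfy $K\,\mathbb E\min\{1,2^{|S\cap B|-t}\}\le\epsilon$.*

(ii) *If $|U|\le t+6$, then all but $o(N)$ sets $S$ satisfy $\big|\mathbb Eh_B(S)-\mathbf 1[|S\cap U|\ge t]\big|\le\epsilon$.*

*Proof.* Write $\pi_x=\mathbb P(x\in B)$ for $x\notin U$, so that $\sum_x\pi_x=k-|U|$. For $v\ge1$, the number of sets $S$ with $|S\cap U|=t-v$ is at most
$$\binom{|U|}{t-v}\Lambda_vN\le n^{a+2v}N.\tag{7}$$
In both parts we fix $A\subseteq U$ of size $t-v$ and choose $S$ uniformly subject to $S\cap U=A$. Then $S\setminus U$ is a uniform $(d+v)$-subset of $[n]\setminus U$. Note that $k-|U|\le d+v$.

(i) Put $\epsilon'=\epsilon/K$, and choose $u\ge128/\epsilon'$ with $2^{-u/2}\le\epsilon'/2$. Let $v\ge a+u$, and put $\sigma(S)=\sum_{x\in S\setminus U}\pi_x$. Then
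$$\mathbb E_S\,\sigma\le\frac{2(d+v)^2}n\le4+\frac{4vk}n\le\frac{\epsilon'v}{16}.$$
Since $e^z\le1+2z$ on $[0,1]$, Hoeffding's comparison gives $\mathbb E_Se^{\sigma/\delta}\le\exp(2\mathbb E_S\sigma/\delta)$. It follows that
$$\mathbb P_S(\sigma\ge\epsilon'v/4)\le\exp\big(-\epsilon'v/(8\delta)\big).$$
By (7), the total number of sets with $\sigma\ge\epsilon'v/4$ is at most $N\sum_{v\ge1}n^{3v}\exp(-\epsilon'v\log^2n/8)=o(N)$.

For any other $S$, Markov's inequality gives $\mathbb P_B(|(S\cap B)\setminus U|\ge v/2)\le\epsilon'/2$. Hence $\mathbb E\min\{1,2^{|S\cap B|-t}\}\le\epsilon'/2+2^{-v/2}\le\epsilon'$.

(ii) Put $H(S)=\mathbb Eh_B(S)$. If $|S\cap U|\ge t$, then $H(S)=1$. The sets with $v\ge u+6$ are covered by part (i) and Lemma 3.2. So we may assume that $1\le v<u+6$, and hence that $k-|U|=d+O(1)$.

For each fixed $B$, the variable $|(S\cap B)\setminus U|$ is hypergeometric, with $d+O(1)$ draws and $d+O(1)$ marked elements among $(1+o(1))n$. Since $d\le\sqrt n$, it takes each fixed value $j$ with probability $e^{-\lambda}\lambda^j/j!+o(1)$. By Lemma 3.3(i),
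$$\mathbb E_S(1-H(S))=\sum_{j<v}\frac{e^{-\lambda}\lambda^j}{j!}W_{v-j}+o(1)=\sum_{i+j<v}\frac{(-\lambda)^i\lambda^j}{i!\,j!}+o(1)=1+o(1).$$
Thus $\mathbb E_SH=o(1)$.

Exchanging two elements $x,x'\notin U$ can change $h_B(S)$ only if $B$ contains one of them. It therefore changes $H(S)$ by at most $2K(\pi_x+\pi_{x'})$. Expose the elements of $S\setminus U$ one at a time, and consider the Doob martingale of $H$. Coupling by the transposition of $x$ and $x'$ shows that these two choices of the next element give conditional expectations within $2K(\pi_x+\pi_{x'})$ of each other.

The increments are therefore at most $4K\delta$ in absolute value. The next element is uniform among at least $n/2$ candidates, so each conditional variance is at most
$$8K^2\cdot\frac2n\sum_x\pi_x^2\le\frac{16K^2\delta(d+v)}n .$$
The $d+v$ conditional variances sum to $O(\delta)$. Freedman's inequality gives $\mathbb P_S(|H|>\epsilon)\le2\exp(-\Omega_\epsilon(\log^2n))$. By (7) there are only $n^{O_\epsilon(1)}N$ sets under consideration, and (ii) follows. ∎

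## 5 Proof of Theorem 1.4

*Proof of Theorem 1.4.* We use the constants
$$\epsilon=\frac1{100K^2},\qquad r=\frac K\epsilon,\qquad u=u(\epsilon).$$
Let $f\in V_t$ have nonnegative total, and suppose that $\mathcal P=\{S:f(S)\ge0\}$ has at most $N$ members. It is enough to show that $\mathcal P$ contains a star.

Subtracting the mean of $f$ can only shrink $\mathcal P$, so we may assume that $\sum_Sf(S)=0$. Since $N<\binom nk$, the function $f$ is not identically zero. We scale it so that
$$\sum_{S\in\mathcal P}f(S)=N,\qquad\sum_S|f(S)|=2N .$$
Lemmas 3.1 and 3.2 then give $|f|\le2K$. In particular, any $o(N)$ sets contribute $o(N)$ to $\sum|f|$. Let $\beta\ge0$ be the largest average of $f$ over a star.

We deduce the theorem from two claims. The first says that $f$ is hardly ever much larger than $\beta$.

**Claim 5.1.** *The family $\mathcal F=\{S:f(S)>\beta+5\epsilon\}$ has $o(N)$ members.*

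The second says that a star which is nearly contained in $\mathcal P$ is contained in it.

**Claim 5.2.** *If a star has at most $6\epsilon N$ negative members, then it has none.*

Assume both claims. By Claim 5.1,
$$N=\sum_{S\in\mathcal P}f(S)\le(\beta+5\epsilon)N+o(N),$$
so $\beta+5\epsilon\ge1-o(1)$. Let $\mathcal S$ be a star on which $f$ has average $\beta$. Claim 5.1 also gives $\beta N\le(\beta+5\epsilon)|\mathcal P\cap\mathcal S|+o(N)$. Hence $|\mathcal P\cap\mathcal S|\ge(1-6\epsilon)N$, and Claim 5.2 gives $\mathcal S\subseteq\mathcal P$, as required.

We turn to the claims. To prove the first, we cover $\mathcal F$ by minimal sets over which it is spread, and count these sets according to their size. This scheme is adapted from the spread approximations of Kupavskii and Zakharov [12], which build on [2]. Here the kernels take the place of an intersection condition.

*Proof of Claim 5.1.* Put $R=\log^4n$, and define
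$$\delta_a=\frac{\log_{4/3}(d/a)}R\quad(1\le a\le d),\qquad\delta_a=\delta_1+\frac1R\quad(a\le0).$$
All these numbers are at most $\delta$, and
$$\delta_{a'}\ge\delta_a+1/R\qquad\text{whenever }a\ge1\text{ and }a'\le3a/4.\tag{8}$$
Call a set $U$ a *core* if some random member of $\mathcal F$ is $\delta_{|U|-t}$-spread over $U$. Each member of $\mathcal F$ is a core, and so contains a core which is minimal under inclusion.

There is no core of size at most $t$. Indeed, for such a core $U$ and its random set $B$, Lemmas 3.1 and 4.1(ii) would give
$$(\beta+5\epsilon)N<N\,\mathbb Ef(B)=\langle\mathbb Eh_B,f\rangle\le\sum_{|S\cap U|\ge t}f(S)+2\epsilon N+o(N).$$
The last sum is either empty or taken over a star. It is therefore at most $\beta N$, a contradiction.

Now fix $1\le a\le d$, and put $s=2a+u$. We bound the number of minimal cores of size $t+a$. Say that $S$ is *near* $U$ if $|U\setminus S|\le s$. We first show that for every core $U$ of size $t+a$, and every $X\subseteq[n]\setminus U$ with $|X|\le8s$,
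$$\sum_{S\text{ near }U,\ S\cap X=\emptyset}|f(S)|\ge\frac{2N}r.\tag{9}$$
Let $B$ be the random set associated with $U$, and put $H=\mathbb Eh_{B,X\setminus B}$. This is defined because $8s\le20\sqrt n$, and it satisfies $|H|\le K$. If $S$ contains an element $x\in X$, then $h_{B,X\setminus B}(S)=0$ unless $x\in B$, so $|H(S)|\le K\delta\le\epsilon$. By Lemmas 3.2 and 4.1(i), we also have $|H(S)|\le\epsilon$ for all but $o(N)$ of the sets which are not near $U$. Consequently
$$5\epsilon N<\langle H,f\rangle\le2\epsilon N+o(N)+K\sum_{S\text{ near }U,\ S\cap X=\emptyset}|f(S)|,$$
which implies (9). The count now has three steps.

*Step 1.* Call two cores $U,U'$ of size $t+a$ *far apart* if $|U\setminus U'|>8s$. We show that at most $r$ cores can be pairwise far apart.

If $U$ and $U'$ are far apart, then a set near both contains all but $2s$ elements of $U\cup U'$, and $|U\cup U'|-2s\ge t+6s$. By (3), there are at most $n^{2s}(2/\sqrt n)^{6s}N=o(N)$ such sets. If $r+1$ cores were pairwise far apart, then (9) with $X=\emptyset$ would give $\sum|f|\ge2N(r+1)/r-o(N)>2N$, which is impossible.

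*Step 2.* Fix a core $U_0$ of size $t+a$, and let $U$ range over the cores of this size which are not far from $U_0$. We show that $X=U_0\setminus U$ takes at most $r2^{9s}$ values.

Choose one core $U$ for each value of $X$, and add the corresponding inequalities (9). If $S$ appears in the sum for $X$, then $X\subseteq U_0\setminus S$ and $|U_0\setminus S|\le|X|+s\le9s$. So each $S$ appears at most $2^{9s}$ times. The bound follows from $\sum|f|=2N$.

*Step 3.* Fix $U_0$ and $X$, and put $D_0=U_0\setminus X$. Let $\mathcal U$ be the family of minimal cores of size $t+a$ containing $D_0$. We show that $|\mathcal U|\le R^{8s}n^{a/4}$.

We may assume that $\mathcal U\neq\emptyset$. Write $\mathcal U_D$ for the members of $\mathcal U$ containing $D$, and choose $D\supseteq D_0$ maximal subject to $|\mathcal U_D|\ge R^{-|D\setminus D_0|}|\mathcal U|$. Then $|D\setminus D_0|\le8s$, and each $x\notin D$ lies in less than a $1/R$ fraction of $\mathcal U_D$.

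Choose $U\in\mathcal U_D$ uniformly, and then choose the random set associated with $U$. The result is $(\delta_a+1/R)$-spread over $D$. If $|D|\le t+3a/4$, then $D$ is a core by (8), contrary to the minimality of the members of $\mathcal U_D$. Hence $|D|>t+3a/4$. This gives $|\mathcal U_D|\le n^{a/4}$, and the bound follows.

Take a maximal collection of pairwise far cores of size $t+a$, and apply Steps 2 and 3 to each of its members. We find that there are at most $r^22^{9s}R^{8s}n^{a/4}$ minimal cores of this size. Since $s\le(2+u)a$, inequality (3) yields
$$|\mathcal F|\le N\sum_{a\ge1}\big((\log n)^{O(1)}n^{-1/4}\big)^a=o(N).\qquad∎$$

*Proof of Claim 5.2.* Let $\mathcal S$ be the star of $T$, and let $\mathcal M$ be the family of its negative members. Suppose that $0<|\mathcal M|\le6\epsilon N$. Since $|\mathcal P|\le N$, we have
$$|\mathcal P\setminus\mathcal S|\le|\mathcal M|.\tag{10}$$
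Every $Y\in\mathcal M$ satisfies
$$\langle1-h_Y,f\rangle=-Nf(Y)>0.\tag{11}$$
We use (11) twice. A single $Y$ shows that $\mathcal M$ is fairly large, and an average over many $Y$ then gives a contradiction.

Fix $Y\in\mathcal M$, and let $\mathcal G$ be the support of $1-h_Y$. By Lemma 3.3, this family is either $\{S:|S\cap Y|<t\}$ or the family in Lemma 3.4(ii). In both cases it is disjoint from $\mathcal S$, and $1/n\le1-h_Y\le2K$ on $\mathcal G$. Put $L=\|f\|_{\mathcal G}$ and $L_+=\|f\|_{\mathcal G\cap\mathcal P}$. By (11),
$$0<2KL_+-\frac{L-L_+}n,$$
so $L>0$ and $L_+\ge L/(3Kn)$. By Lemma 3.4, each member of $\mathcal G$ contributes at most $KnL/N$ to $L_+$. Together with (10), this gives
$$|\mathcal M|\ge|\mathcal G\cap\mathcal P|\ge\frac N{3K^2n^2}\ge\frac N{n^3}.$$

Write $\mathcal M_U$ for the members of $\mathcal M$ containing $U$, and choose $U\supseteq T$ maximal subject to $|\mathcal M_U|\ge\delta^{|U|-t}|\mathcal M|$. By (3) we have $(\delta\sqrt n/2)^{|U|-t}\le n^3$, so $|U|\le t+6$. By maximality, a uniformly random $Y\in\mathcal M_U$ is $\delta$-spread over $U$. Put
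$$W=\mathbb E(1-h_Y),\qquad\mathcal G'=\{S:|S\cap U|<t\},\qquad L'=\|f\|_{\mathcal G'}.$$
Then $0\le W\le2K$, and $W$ vanishes outside $\mathcal G'$. By Lemma 4.1(ii), we have $W\ge1/2$ on all but $o(N)$ members of $\mathcal G'$.

Let $\mathcal E$ consist of these exceptional members together with $\mathcal P\cap\mathcal G'$. Since $\mathcal G'$ is disjoint from $\mathcal S$, inequality (10) gives $|\mathcal E|\le7\epsilon N$. Lemma 3.4(i) then gives $\|f\|_{\mathcal E}\le7\epsilon KL'$. On $\mathcal G'\setminus\mathcal E$ we have $f<0$ and $W\ge1/2$. Therefore
$$\langle W,f\rangle\le14\epsilon K^2L'-\tfrac12(1-7\epsilon K)L'\le0 .$$
Averaging (11) over $Y\in\mathcal M_U$ gives $\langle W,f\rangle>0$, a contradiction. ∎

All estimates hold once $n/k$ exceeds an absolute constant, so Theorem 1.4 is proved. ∎

## 6 Remarks

- We have not estimated $C$. Some hypothesis of the form $n\ge Ck$ is needed when $t$ is close to $k$. For $n\le k+t$, the rank theorem for inclusion matrices [7] shows that $V_t$ contains every function on the $k$-sets, so there may be just one nonnegative set. This is compatible with (1), for instance when $t=k-1$, $n=k+4$ and $k\ge5$. The exact threshold for $k-t=O(\sqrt k)$ remains open.

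- The threshold (1) differs from Wilson's threshold $(t+1)(k-t+1)$ in both directions. For fixed $t\geq 2$ it is larger by a factor of order $k$. For $k-t$ of order $\sqrt k$, stars minimise the number of nonnegative sets as soon as $n$ is linear in $k$. In that range they are not the largest $t$-intersecting families until $n$ has order $k^{3/2}$.

- Theorem 1.1 does not determine the minimum when (1) fails. Lemma 1.3 shows only that it is less than $\binom{n-t}{k-t}$, so an asymptotic form of the linear bound may still hold. Our kernels are no longer bounded when $n$ is much smaller than $(k-t)^2$, and they do not settle this.

  **Problem 6.1.** *Is the least number of nonnegative $k$-sets equal to $(1-o(1))\binom{n-t}{k-t}$ as $n/k\to\infty$, uniformly in $t$ and $k$?*
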